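\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vc}{vc}

\begin{document}

\title{Cuspidal curves, minimal models and double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be the minimal log resolution of a complex rational cuspidal plane curve whose complement is of log general type. We give a short proof of Palka's structure theorem for minimal models of $(X,\frac12D)$, with a slightly better bound on the Picard rank. We reach the model in one step and obtain the bound by counting double points of the boundary. The same count limits the number of cusps to five. It also gives an effective form of Zaidenberg's Finiteness Conjecture for all smooth $\QQ$-acyclic surfaces of log general type.
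\end{abstract}

\maketitle

\section{Main results}

Let $\bar E\subseteq\PP^2$ be a rational cuspidal curve, that is, a complex plane curve homeomorphic to $\PP^1$, and let $(X,D)\to(\PP^2,\bar E)$ be its minimal log resolution. The difficult curves are those for which $\PP^2\setminus\bar E$ is of log general type. Palka \cite{Pa19} studied them by running the Minimal Model Program (MMP) for $(X,\frac12D)$. His description of the outcome is the basis of later work, including the theorem that $\bar E$ has at most four cusps \cite{KP}. We give a short proof of that description.

Put $p_2=h^0(2K_X+D)$, $\kappa_{1/2}=\kappa(K_X+\frac12D)$ and $\CC^{**}=\CC^1\setminus\{0,1\}$. Minimal and almost minimal models are defined in \ref{def:models}. They include the models of \cite[Definition 3.6]{Pa19}, and every run of the MMP produces one.

\begin{theorem}\label{thm:1}
Assume that $\PP^2\setminus\bar E$ is of log general type. Let $(Y,\frac12D_Y)$ be a minimal model, $(X',\frac12D')$ the corresponding almost minimal model, and $n=p_a(D')$. Then:
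\begin{enumerate}[(1)]
\item $X'\setminus D'\cong Y\setminus D_Y$ is obtained from $\PP^2\setminus\bar E$ by removing $n$ disjoint closed curves isomorphic to $\CC^*$.
\item $n+p_2\leq5$.
\item If $\kappa_{1/2}=-\infty$ then either
\begin{enumerate}[(a)]
\item $Y$ has a $\PP^1$-fibration with irreducible fibers which induces a $\CC^{**}$-fibration of $\PP^2\setminus\bar E$, or
\item $(Y,\frac12D_Y)$ is a log terminal log del Pezzo surface of rank one, and $D_Y$ has $n+1\leq6$ components.
\end{enumerate}
\item If $Y$ has no fibration as in (3a), in particular if $\PP^2\setminus\bar E$ has no $\CC^{**}$-fibration, then
$$\rho(X')\leq p_2+19-2n.$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{Pa19}, where the last bound is $p_2+19-n$. The original proof builds the model inductively. It carries eight properties of the boundary through a case analysis of the possible steps, and it follows several auxiliary divisors and invariants of the cusps along the way. Here all of this is replaced by Lemma \ref{lem:reduction}, Proposition \ref{prop:mmp} and Lemma \ref{lem:numbers}, whose proofs do not involve the cusps. The outside tools are among those used in \cite{Pa19} and are recalled in Section \ref{sec:prelim}. No result of that article is assumed.

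The next three theorems contain the bounds of \cite[1.2--1.4]{Pa19}, apart from one assertion discussed in Remark \ref{rem:quintic}.

\begin{theorem}\label{thm:2}
In the situation of Theorem \ref{thm:1}(4) we have $\rho(X')\leq\#D'\leq22$ and $K_{X'}\cdot D'\leq16$. If $\kappa_{1/2}=-\infty$ then $\#D'\leq19$ and $K_{X'}\cdot D'\leq9$. If $\kappa_{1/2}\geq0$ then $-38\leq V^2\leq6$ for every component $V$ of $D'$.
\end{theorem}

The \emph{core} of $D$ consists of the components lying in no twig. The \emph{core graph} is the dual graph of $D$ with each maximal twig collapsed to one vertex.

\begin{theorem}[Effective finiteness]\label{thm:3}
Let $D$ be the snc-minimal boundary of a smooth $\QQ$-acyclic surface of log general type. Then the core of $D$ has at most $19$ components and the core graph has at most $22$ vertices. For the minimal log resolution of a rational cuspidal curve with complement of log general type, the bounds are $20$ and $23$.
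\end{theorem}

Zaidenberg's original question concerned Eisenbud--Neumann diagrams, whose finiteness already follows from Tono's bound on the number of maximal twigs \cite{To}. For cuspidal curves, \cite[Corollary 1.3]{Pa19} gives the bounds $20$ and $31$. For general $\QQ$-acyclic surfaces, Pe\l ka states the finiteness of core graphs as a conjecture \cite[Conjecture 1.1(c)]{Pe} and proves it, with smaller constants, when $\kappa_{1/2}=-\infty$.

\begin{theorem}\label{thm:4}
A rational cuspidal plane curve has $c\leq5$ cusps. If its complement is of log general type and $n$ is as above, then $c+2p_2\leq9$ and $c+2p_2+n\leq10$.
\end{theorem}

The bound in \cite{Pa19} is $c\leq6$. The bound $c\leq5$ is \cite[Proposition 4.1]{KP}, proved there with the machinery of \cite{Pa19}. We neither use nor reprove the optimal bound $c\leq4$.

Several ideas below are borrowed. The choice of $K_X+\frac12D$, and the plan of comparing its square on the minimal model with the Bogomolov--Miyaoka--Yau (BMY) inequality, are from \cite{Pa19}, where the second use of that inequality is credited to Koras. Contracting $(-1)$-curves over a given minimal model, and allowing crepant contractions, belong to the general theory of \cite{Pa24}. The shape of a run of the MMP is known from that theory, see also \cite{Pe}, so the contribution of Section \ref{sec:construction} is a direct proof. The roles of double and triple points are familiar from canonical resolutions of double covers \cite[III.7]{BHPV}.

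\section{Preliminaries}\label{sec:prelim}

\subsection{Log surfaces and divisors}

Let $T$ be a reduced divisor on a smooth projective surface, with $\#T$ components. For a component $V$ put $\beta_T(V)=V\cdot(T-V)$. We call $V$ a \emph{tip} if $\beta_T(V)=1$ and \emph{branching} if $\beta_T(V)\geq3$. A chain of smooth rational curves with self-intersections $-a_1,\dots,-a_k$ is written $[a_1,\dots,a_k]$. Such a chain $R=R_1+\dots+R_k\leq T$ is a \emph{twig} of $T$ if $\beta_T(R_1)=1$ and $\beta_T(R_i)=2$ for $i>1$. A rational tree is \emph{snc-minimal} if all its $(-1)$-curves are branching.

Let $R$ be a twig with all $a_i\geq2$. Its \emph{bark} $\Bk R$ is the $\QQ$-divisor supported on $R$ with $R_1\cdot\Bk R=-1$ and $R_i\cdot\Bk R=0$ for $i>1$. The coefficients of $\Bk R$ lie in $(0,1)$, and the \emph{inductance} $\ind(R)=-(\Bk R)^2$ is at least $1/a_1$. For a \emph{$(-2)$-twig}, that is, when all $a_i=2$, we have
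$$\Bk R=\sum_{i=1}^k\frac{k+1-i}{k+1}R_i.$$
We write $\Bk T$ and $\ind(T)$ for the sums over the maximal twigs of $T$, and $e$ for the topological Euler characteristic. We use the following two standard theorems.

\begin{theorem}[\cite{KM}, \cite{Fjn}]\label{thm:MMP}
Let $(Z,\Theta)$ be a projective Kawamata log terminal surface. The MMP for $(Z,\Theta)$ can be run, and every run gives a birational morphism $g\colon Z\to Y$ onto a $\QQ$-factorial projective surface such that
$$K_Z+\Theta=g^*(K_Y+g_*\Theta)+N,\qquad N\geq0,\qquad\Supp N=\Exc g.$$
Either $K_Y+g_*\Theta$ is nef, or $(Y,g_*\Theta)$ is a Mori fiber space over a curve or a point. A nef log canonical divisor of a log terminal surface is semiample.
\end{theorem}

\begin{theorem}\label{thm:BMY}
Let $(W,T)$ be a log smooth completion of an affine surface $U$ of log general type, and let $K_W+T=P+N$ be the Zariski decomposition.
\begin{enumerate}[(i)]
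\item $0<P^2\leq3e(U)$.
\item If no twig of $T$ contains a $(-1)$-curve, then all twigs lie in $\Supp N$.
\item If $T$ is an snc-minimal rational tree and $U$ contains no closed curve isomorphic to $\CC^1$, then $N=\Bk T$.
\end{enumerate}
\end{theorem}

Part (i) is the logarithmic BMY inequality \cite{La} in the form given in \cite[2.5]{Pa11}. For (ii) and (iii) see \cite[\S6]{Fu} or \cite[\S2.3]{Mi}.

Since $T$ supports an ample divisor and $K_W+T$ is big, $T$ is not a rational chain. In case (ii) the sum $K_W+T-\Bk T=P+(N-\Bk T)$ is orthogonal and its second term has non-positive square. Hence
\begin{equation}\label{eq:BMY}
(K_W+T)^2+\ind(T)=(K_W+T-\Bk T)^2\leq3e(U).
\end{equation}

\subsection{Rational cuspidal curves and $\QQ$-acyclic surfaces}\label{ssec:setting}

Throughout, $(X,D)$ is a log smooth completion of a smooth $\QQ$-acyclic surface $S$ of log general type, and \emph{no twig of $D$ contains a $(-1)$-curve}. Put $K=K_X$. Then $S$ is affine, $e(S)=1$, $X$ is rational, and $D$ is a rational tree with $\#D=\rho(X)$. These facts are immediate for $S=\PP^2\setminus\bar E$; in general see \cite[\S2]{Fu} and \cite{GP}. As $D$ is not a chain, it has at least three tips.

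By \emph{the cuspidal case} we mean that $(X,D)$ is the minimal log resolution of $(\PP^2,\bar E)$. Then $D=E+Q_1+\dots+Q_c$, where $E$ is the proper transform of $\bar E$ and $Q_j$ lies over the $j$-th cusp. Each $Q_j$ contains at least two tips of $D$ and a unique $(-1)$-curve $C_j$. This curve has $\beta_D(C_j)=3$ and is the only component of $Q_j$ meeting $E$. We have $\#Q_j\geq4$, except for an ordinary cusp, where $Q_j=[2,1,3]$.

The assumption on twigs holds in the cuspidal case. Indeed, otherwise $c=1$ and $E^2=-1$, and the nef divisor $E+C_1$ is orthogonal to the big divisor $K+D$, which is impossible. Thus $D$ is snc-minimal unless $c=2$ and $E^2=-1$.

The next lemma is well known; the argument for (i) goes back to \cite{MT}.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}[(i)]
\item An affine open set $U\subseteq S$ with $e(U)=1$ contains no closed curve isomorphic to $\CC^1$.
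\item $(K+D)^2=p_2-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Removing such a curve would leave an affine surface of log general type with $e=0$, contrary to Theorem \ref{thm:BMY}(i).

(ii) Blowing up a node of the boundary changes neither side, so we may assume that $D$ is snc-minimal. By Theorem \ref{thm:BMY}(iii), $K+D$ is the round-up of the nef and big divisor $K+D-\Bk D$. Kawamata--Viehweg vanishing and Riemann--Roch give $p_2=1+\frac12(2K+D)\cdot(K+D)$. This equals $(K+D)^2+2$, because $D\cdot(K+D)=-2$.
\end{proof}

\section{Minimal models: construction}\label{sec:construction}

We treat all $(-1)$-curves which meet $2K+D$ non-positively in the same way, whether or not they lie in the boundary. The boundary is allowed to become singular. We only need to know that its singular points, including the infinitely near ones, are double or triple.

\begin{definition}
A \emph{reduction} $\sigma\colon(X,D)\to(Z,B)$, where $B=\sigma_*D$, is a sequence of contractions of $(-1)$-curves, each having intersection number at most $2$ with the current direct image of $D$. We denote by $A_1,\dots,A_n\subseteq X$ the contracted curves which are not in $D$, and put $\hD=D+A_1+\dots+A_n$.
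\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\sigma\colon(X,D)\to(Z,B)$ be a reduction.
\begin{enumerate}[(i)]
\item The $A_i$ are disjoint $(-1)$-curves, each meeting $D$ transversally in two smooth points.
\item The center of each blowup in $\sigma$ is a double or triple point of the reduced total transform of $B$.
\item $Z\setminus B\cong X\setminus\hD$ is affine, with Euler characteristic $1$.
\item No twig of $\hD$ contains a $(-1)$-curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) imply (iii), because $\sigma^{-1}(B)=\hD$ and $A_i\cap S\cong\CC^*$. They also imply (iv). Indeed, each $A_i$ and its neighbours lie on a cycle of the dual graph, so a twig of $\hD$ is a twig of $D$.

We prove (i) and (ii) by induction. Let $L\subseteq Z$ be the next curve to be contracted, so $L\cdot B\leq2$.

Suppose $L\not\subseteq B$. By (iii) and Lemma \ref{lem:basic}(i), $L$ meets $B$ in at least two points. So it meets $B$ transversally in exactly two smooth points. By (ii), $\sigma$ is an isomorphism over a neighbourhood of $L$. Hence $L$ lifts to a curve $A_{n+1}$ as in (i), and it contracts to a node.

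Suppose $L\subseteq B$. Then $L$ contracts to a point of multiplicity $\beta_B(L)=L\cdot B+1\leq3$. This number is positive, since by (iii) $B$ is connected and not negative definite. If it were $1$, the only singular point of $B$ on $L$ would be a node. By (ii), $\sigma^{-1}(L)$ would then be a twig of $\hD$ containing a $(-1)$-curve, contrary to (iv).
\end{proof}

\begin{definition}\label{def:models}
Let $\sigma\colon(X,D)\to(Z,B)$ be a reduction, and let $\alpha\colon(Z,B)\to(Y,D_Y)$ contract a sum $\Delta$ (possibly zero) of disjoint $(-2)$-twigs of $B$. We call $(Y,\frac12D_Y)$ a \emph{minimal model} if $2K_Y+D_Y$ is nef or $(Y,\frac12D_Y)$ is a Mori fiber space. The model is \emph{fibered} if it is a Mori fiber space over a curve. The corresponding \emph{almost minimal model} is $(X',\frac12D')$, where $(X',D')$ is the minimal log resolution of $(Y,D_Y)$, or equivalently of $(Z,B)$.
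\end{definition}

Write $\Bk\Delta$ for the sum of the barks of the twigs in $\Delta$. Then
\begin{equation}\label{eq:pullback}
\alpha^*(2K_Y+D_Y)=2K_Z+B-\Bk\Delta\qquad\text{and}\qquad\sigma^*(2K_Z+B)\leq2K+D.
\end{equation}
The equality is checked by intersecting with the components of $\Delta$. The inequality holds at each contraction by the definition of a reduction. In particular, $(Z,\frac12B)$ and $(Y,\frac12D_Y)$ are Kawamata log terminal.

\begin{proposition}\label{prop:mmp}
For any reduction $(X,D)\to(Z,B)$, every run of the MMP for $(Z,\frac12B)$ ends with a minimal model in the sense of Definition \ref{def:models}.
\end{proposition}

\begin{proof}
Let $g\colon Z\to Y$ be the run. Then $2K_Z+B=g^*(2K_Y+D_Y)+N$ with $N\geq0$ and $\Supp N=\Exc g$. This property persists when we contract a $g$-exceptional $(-1)$-curve. After prolonging the reduction, we may therefore assume that $L\cdot B\geq3$ for every such curve $L$.

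Let $\Delta$ be the union of the $(-2)$-twigs of $B$ contracted by $g$. It is a sum of disjoint twigs, because $B$ is connected and is not contracted. Put $M=2K_Z+B-\Bk\Delta$. It suffices to show that $M$ is $g$-nef. Indeed, the exceptional divisor $N-\Bk\Delta$ is then $g$-nef, so $N\leq\Bk\Delta$ by the negativity lemma \cite[3.39]{KM}, and hence $\Exc g=\Delta$.

The divisor $M$ is trivial on $\Delta$. Let $V\not\subseteq\Delta$ be a $g$-exceptional curve and put $k=V\cdot\Delta$.

If $K_Z\cdot V<0$, then $V$ is a $(-1)$-curve. We have $k\leq1$, for otherwise $(2V+R+R')^2\geq0$ for some components $R,R'$ of $\Delta$, possibly equal. Hence $M\cdot V\geq-2+3-k\geq0$.

If $K_Z\cdot V\geq0$ and $V\not\subseteq B$, then $M\cdot V\geq0$ because $B-\Bk\Delta$ is effective.

Finally, let $K_Z\cdot V\geq0$ and $V\subseteq B$. Put $r=V\cdot(B-V-\Delta)$. Then $r\geq1$, again because $B$ is connected and is not contracted. The curve $V$ can meet a twig of $\Delta$ only in its last component, where the bark has coefficient at most $\frac12$. By adjunction,
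$$M\cdot V\geq K_Z\cdot V+2p_a(V)-2+r+\tfrac12k.$$
The right side is negative only if $K_Z\cdot V=p_a(V)=0$, $r=1$ and $k\leq1$. But then $V$ is a $(-2)$-curve which is a tip of $B$ or prolongs a twig of $\Delta$, contrary to $V\not\subseteq\Delta$.
\end{proof}

\begin{remark}\label{rem:compare}
In the cuspidal case let $X_0\to\PP^2$ be the shortest sequence of blowups which makes $\bar E$ smooth. Each center of $X\to X_0$ lies on this smooth curve and on at most two exceptional curves. So $X\to X_0$ is a reduction, and it contracts every $C_j$.

The construction in \cite[Definition 3.6]{Pa19} starts from $X_0$. It contracts $(-1)$-curves outside the boundary which meet it twice, and boundary $(-1)$-curves with $\beta\leq2$. At the end it contracts some disjoint boundary $(-1)$-curves with $\beta\leq3$, each meeting at most one maximal $(-2)$-twig, together with all $(-2)$-twigs. The components of a twig attached to one of these curves become, in turn, $(-1)$-curves with $\beta\leq3$. All this is a reduction followed by the contraction of the remaining $(-2)$-twigs. Hence Definition \ref{def:models} covers the models of \cite{Pa19}.
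\end{remark}

\section{Minimal models: properties}

Let $\sigma\colon(X,D)\to(Z,B)$ be any reduction and let $\varphi\colon(X',D')\to(Z,B)$ be the minimal log resolution. Put $K'=K_{X'}$. Since $\hD$ is an snc-divisor, $\sigma$ factors as
$$(X,\hD)\xrightarrow{\ \psi\ }(X',D')\xrightarrow{\ \varphi\ }(Z,B).$$
By Lemma \ref{lem:reduction}(ii), $\varphi$ blows up only double and triple points, and $\psi$ blows up only nodes. Thus $\psi$ contracts only components with $\beta_{\hD}=2$, it preserves the branching numbers of the others, and $\psi^*(K'+D')=K+\hD$. By Lemma \ref{lem:reduction}(iv), no twig of $D'$ contains a $(-1)$-curve.

\begin{notation}
Let $t$ be the number of $(-2)$-tips of $D'$. Let $a$ be the number of $(-1)$-curves of $D'$ meeting both a $(-2)$-tip and a $(-3)$-tip, so $a\leq t$. A \emph{loop} is the exceptional curve of $\varphi$ over a node of $B$ whose two branches lie on the same component. A loop meets just one other component of $D'$, in two points. Let $\nu$ be the number of loops.
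\end{notation}

\begin{lemma}\label{lem:numbers}
For every reduction:
\begin{enumerate}[(i)]
\item $p_a(D')=\#D'-\rho(X')=n$, \ $\nu\leq n$, \ and \ $K'\cdot(K'+D')=p_2-n$.
\item $\frac56a\leq\frac12t+\frac13a\leq\ind(D')\leq5-p_2-n$.
\end{enumerate}
If the reduction defines a minimal model which is not fibered, then
\begin{equation}\label{eq:main}
\#D'-\nu+2n\leq p_2+18+\tfrac13a.
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $p_a(\hD)=\#\hD-\rho(X)=n$, and $\psi$ preserves both numbers. Deleting a loop keeps $D'$ connected and lowers $p_a$ by one, so $\nu\leq n$. As $A_i\cdot(K+D)=1$, Lemma \ref{lem:basic}(ii) gives
$$(K'+D')^2=(K+\hD)^2=p_2-2+n.$$
Now subtract $D'\cdot(K'+D')=2n-2$.

(ii) There are $t$ maximal twigs starting with a $(-2)$-curve, and at least $a$ starting with a $(-3)$-curve. The last inequality is \eqref{eq:BMY} for $(X',D')$.

We turn to \eqref{eq:main}. By (i) and Noether's formula $K'^2=10-\rho(X')$,
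$$(2K'+D')^2=3p_2+8-\#D'.$$
Blowing up a point of multiplicity $\mu$ on a reduced divisor $T$, and replacing $T$ by its reduced total transform, lowers $(2K+T)^2$ by $(3-\mu)^2$. So $(2K_Z+B)^2-(2K'+D')^2$ is the number of double points among the centers of $\varphi$. Such a center has a local equation $y^2=x^k$. Let $L\subseteq D'$ be the curve it produces.
\begin{itemize}
\item If $k=2$, then $L$ is a loop, by the minimality of $\varphi$.
\item If $k=3$, then $L$ is the $(-3)$-tip of a chain $[3,1,2]$ whose middle curve is counted by $a$.
\item If $k\geq4$, the proper transform $y^2=x^{k-2}$ is singular and is not tangent to $L=\{x=0\}$. One more blowup separates them, so $L$ is a $(-2)$-tip of $D'$.
\end{itemize}
Next, by \eqref{eq:pullback} each twig of $\Delta$ adds less than $1$ to the square when we pass from $Z$ to $Y$. Its tip is a $(-2)$-tip of $D'$ not counted above. Finally, $2K_Y+D_Y$ is nef or anti-ample. Therefore
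$$0\leq(2K_Y+D_Y)^2\leq3p_2+8-\#D'+\nu+a+t.$$
By (ii) we have $t\leq10-2p_2-2n-\frac23a$, which gives \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:a}
In the cuspidal case $a\leq5$.
\end{lemma}

\begin{proof}
Suppose $a\geq6$. By Lemma \ref{lem:numbers}(ii), $n=0$, $a=6$, and $D'$ has exactly twelve tips. Since $\hD=D$, the map $\psi$ can contract only $E$, and that would leave no $(-1)$-curves in $D'$. So $D'=D$, and six of the cusps are ordinary. They account for all the tips, so there are no other cusps. By the genus formula $\bar E$ is a quintic. By Pl\"ucker's formula its dual has degree $20-18=2$. This is absurd, since the dual of a conic is a conic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:numbers}(i), the two meanings of $n$ agree. Part (1) follows from Lemma \ref{lem:reduction}, and part (2) from Lemma \ref{lem:numbers}(ii).

Suppose the model is fibered. Its fibers are irreducible, because the relative Picard rank is one. A general fiber $F\cong\PP^1$, viewed on $X$, satisfies $F\cdot(2K+D)<0$. Also $F\cdot(K+D)>0$, as $K+D$ is big. Hence $F\cdot D=3$, and (3a) holds.

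(3) If $2K_Y+D_Y$ is nef, then it is semiample, and $\kappa_{1/2}\geq0$ by \eqref{eq:pullback}. So the only remaining case is a Mori fiber space over a point. Then $\rho(Y)=1$ and $\#D_Y-\rho(Y)=\#D'-\rho(X')=n$, which gives (3b).

(4) The model is not fibered. Since $\rho(X')=\#D'-n\leq\#D'-\nu$, the bound follows from \eqref{eq:main} and Lemma \ref{lem:a}.
\end{proof}

We now derive the other three theorems, leaving fibered models to Section \ref{sec:fibered}. The count of components in the next proof is adapted from \cite[Proposition 4.1]{KP}, and its last paragraph follows \cite{Pa19}.

\begin{proof}[Proof of Theorem \ref{thm:4}]
Call $Q_j$ \emph{free} if it meets no $A_i$. Then $\psi$ contracts no component of $Q_j$. Indeed, $C_j$ is branching, so otherwise some connected component of $\Exc\psi$ would lie in $Q_j-C_j$, which contains no $(-1)$-curve.

Suppose $c\geq6$. The complement of a plane curve with at least three cusps is of log general type \cite{Wa}. Run the MMP from the surface $X_0$ of Remark \ref{rem:compare}. By Lemma \ref{lem:fibered}(ii) below, the resulting model is not fibered.

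Each $C_j$ is contracted by $\sigma$ but not by $\psi$, so $\psi(C_j)^2<0$. Hence $\psi$ is an isomorphism near $C_j$. It follows that $C_j$ and its three neighbours survive in $D'$, and none of them is a loop. So $\#D'-\nu$ counts $E$, at least three components of every $Q_j$, and all components of a free $Q_j$. At most $2n$ of the $Q_j$ are not free, and at most $a$ of the free ones have only three components. Thus
$$\#D'-\nu\geq1+4c-2n-a.$$
Now \eqref{eq:main} gives $p_2+\frac43a\geq7$, while $p_2+\frac56a\leq5$ by Lemma \ref{lem:numbers}(ii). These force, in turn, $a\geq4$, $p_2\leq1$, $a\geq5$, $p_2=0$ and $a\geq6$. This contradicts Lemma \ref{lem:a}, so $c\leq5$.

For the remaining inequalities take any reduction, and let $u$ be the number of free $Q_j$. The maximal twigs of $D$ over one cusp have total inductance greater than $\frac12$ \cite[4.2]{OZ}. For the trivial reduction, Lemma \ref{lem:numbers}(ii) therefore gives $c+2p_2\leq9$. If $c\leq n$, then $c+2p_2+n\leq2(p_2+n)\leq10$. If $c>n$, then some of the at least $2c$ tips of $D$ meets no $A_i$. So $\ind(D')>\frac12u$, even when $u=0$. For $i>1$ the images of $A_1$ and $A_i$ in $\PP^2$ meet, necessarily at a cusp, whence $u\geq c-n-1$. We get $c-n-1<10-2p_2-2n$, as required.
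\end{proof}

Since $D$ has tips, Lemma \ref{lem:numbers}(ii) for the trivial reduction gives $p_2\leq4$. Together with $p_2+\frac56a\leq5$, this shows that $p_2+\frac13a<5$. So, for any $(X,D)$ as in Section \ref{ssec:setting}, a model which is not fibered satisfies
\begin{equation}\label{eq:22}
\#D'\leq\#D'-\nu+2n\leq22.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Lemma \ref{lem:numbers}(i) gives $K'\cdot D'=\#D'+p_2-2n-10$. So the first assertion follows from \eqref{eq:22}. The second follows from Theorem \ref{thm:1}(4), since there $p_2=0$.

Assume $\kappa_{1/2}\geq0$, and let $V$ be a component of $D'$ with $V^2\geq0$. It is not $\varphi$-exceptional, so it lies in $\psi_*D$. It is nef, so $V\cdot(2K'+\psi_*D)\geq0$, that is, $V^2\leq\beta_{\psi_*D}(V)-4$. If $A_i$ meets the proper transform of $V$ twice, then $\psi$ does not contract $A_i$, because $V$ is smooth. So each $A_i$ adds at most one to $\beta_{\psi_*D}(V)$, and $V^2\leq\max(3,c)+n-4\leq6$.

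We have just seen that $\beta_{D'}(V)-3-V^2\geq0$ when $V^2\geq0$. The same holds when $V^2<0$, because $D'$ has no $(-1)$-tip. Summed over all components, these numbers give
$$K'\cdot D'+\#D'+2n-2=2\#D'+p_2-12\leq36.$$
Hence $V^2\geq-38$ for every component $V$.
\end{proof}

Let $\vc(D)$ be the number of vertices of the core graph. It is the number of components of the core plus the number of tips.

\begin{lemma}\label{lem:core}
If $D$ is snc-minimal, then $\vc(D)\leq\#D'-\nu+2n$ for every reduction.
\end{lemma}

\begin{proof}
Every connected component of $\Exc\psi$ consists of non-branching components of $\hD$ and contains a $(-1)$-curve, which must be one of the $A_i$. On the other hand, if a component of the core is non-branching in $\hD$, then its neighbours in $\hD$ are two distinct components of the core. Hence no component of the core is contracted by $\psi$ or becomes a loop. All but at most $2n$ tips of $D$ are tips of $\hD$, and these remain tips in $D'$.
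\end{proof}

\section{The $\CC^{**}$-fibration}\label{sec:fibered}

It remains to treat fibered models in Theorems \ref{thm:3} and \ref{thm:4}. The fibers that occur below are well known, cf.\ \cite{MS}. The argument for (ii) is a shortened form of that for \cite[Lemma 5.1(iv)]{Pa19}.

\begin{lemma}\label{lem:fibered}
Assume that $X$ has a $\PP^1$-fibration whose fibers $F$ satisfy $F\cdot D=3$.
\begin{enumerate}[(i)]
\item Some reduction satisfies $\#D'-\nu+2n\leq22$.
\item In the cuspidal case, if the fibration factors through $X_0$, then $c\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As long as possible, contract a vertical $(-1)$-curve whose intersection number with the other components of the current boundary is at most $2$. This is a reduction. By Lemma \ref{lem:reduction} it creates only nodes, so $\#D'-\nu=\#B=\rho(Z)+n$. We must show that $\rho(Z)+3n\leq22$.

Let $H$ be the horizontal part of $B$, and let $L$ be a $(-1)$-curve of multiplicity $m$ in a singular fiber $F$ of $Z$. It has at most two neighbours in $F$, and their multiplicities add up to $m$. As $L$ was not contracted, $L\cdot H\geq1$, and $L\cdot H\geq2$ if $m=1$. So $L$ contributes at least $2$ to $F\cdot H=3$, and it is the only $(-1)$-curve in $F$.

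A fiber with a unique $(-1)$-curve arises from $[2,1,2]$, with multiplicities $1,2,1$, by repeatedly blowing up a point on the $(-1)$-curve. Hence $m\geq2$. It follows that $L\cdot H=1$, that $m\leq3$, and that $L$ has two neighbours in $F$, both in $B$. This leaves
$$F=[2,1,2],\ m=2\qquad\text{and}\qquad F=[3,1,2,2],\ m=3.$$
In both cases $F$ adds $m$ to $\rho(Z)$, and $H$ ramifies over the base at $L\cap H$ with index at least $m$. The components of $H$ are rational, so the Hurwitz formula gives $\sum(m-1)\leq4$. Therefore $\rho(Z)=2+\sum m\leq10$, and we are done if $n\leq4$.

If $n=5$, then $B$ has no tips by Lemma \ref{lem:numbers}(ii). But in each of the two fibers above, some neighbour of $L$ is an end of the chain and misses $H$, so it is a tip of $B$. Hence there are no singular fibers, and $\rho(Z)+3n=17$.

(ii) Let $E_0$ be the image of $E$ on $X_0$ and put $d=F\cdot E_0\leq3$. Over each cusp, the last exceptional curve of $X_0\to\PP^2$ is tangent to $E_0$. At most $3-d$ of these $c$ disjoint curves are horizontal. If $d=0$, none of them is vertical, because fibers have normal crossings. If $d>0$, each vertical one gives a ramification point of $E_0\to\PP^1$. Then $c\leq(3-d)+(2d-2)\leq4$.
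\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Proposition \ref{prop:mmp}, a minimal model exists. If it is fibered, then $F\cdot D=3$ as in the proof of Theorem \ref{thm:1}. So \eqref{eq:22} or Lemma \ref{lem:fibered}(i) provides a reduction with $\#D'-\nu+2n\leq22$, and Lemma \ref{lem:core} gives $\vc(D)\leq22$. Since $D$ has at least three tips, its core has at most $19$ components.

In the cuspidal case, either $D$ is snc-minimal or it becomes so after contracting the single core component $E$. This adds at most one to each bound.
\end{proof}

\begin{remark}\label{rem:quintic}
The arXiv text of \cite[Theorem 1.2(2)]{Pa19} also asserts that $V^2\geq-3$ for all components of $D'$ when $\kappa_{1/2}=-\infty$. We have omitted this, because as printed it fails for the four-cuspidal quintic. There $Y=\PP^2$ and $D'=D$, see \cite[\S3]{KP}. The cusps have types $A_6,A_2,A_2,A_2$, so $E^2=25-14-3\cdot6=-7$.
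\end{remark}

\end{document}
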